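\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,hmargin=3cm,vmargin={2.6cm,3.2cm}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Characterization of Two Spectra for Semi-Infinite\\
Jacobi Matrices in the Limit-Circle Case%
\footnotetext{Mathematics Subject Classification (2020): 47B36, 44A60, 41A10, 30D15.}%
\footnotetext{Keywords: Jacobi matrices; Two-spectra inverse problem; Limit
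circle case; Fekete sets.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the conditions given by Silva and Weder for two sequences to be
spectra of self-adjoint extensions of a limit circle Jacobi operator are not
sufficient. We replace them by a complete characterization, in which the
missing condition says that certain weighted Fekete sets exhaust one of the
sequences. We also obtain a sharp separation hypothesis under which a second
spectrum is described by the divergence of two series, and a sharp condition of
Carleman type for a single sequence to be a spectrum.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Given $b_n>0$ and $q_n\in\R$, $n\in\mathbb{N}$, let $J$ be the minimal closed
operator in $l_2(\mathbb{N})$ generated by the Jacobi matrix
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
q_1&b_1&0&\cdots\\ b_1&q_2&b_2&\\ 0&b_2&q_3&\ddots\\ \vdots&&\ddots&\ddots
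\end{pmatrix}.
\end{equation}
We are concerned with the limit circle case, that is, with deficiency indices
$(1,1)$. The self-adjoint extensions of $J$ in $l_2(\mathbb{N})$ then form a
family $J(\tau)$, $\tau\in\R\cup\{\infty\}$, of operators with discrete
spectrum. We call $(\Lambda,M)$ a \emph{spectral pair} if
$\Lambda=\sigma(J(\tau_1))$ and $M=\sigma(J(\tau_2))$ for some such $J$ and some
$\tau_1\ne\tau_2$. We call $\Lambda$ \emph{realizable} if it is a member of a
spectral pair.

Silva and Weder proved that a spectral pair determines $J$, $\tau_1$ and
$\tau_2$ \cite[Thm.\,1]{SW}. They also listed six conditions and asserted that
these characterize spectral pairs \cite[Thm.\,2]{SW}. The conditions are
necessary, but we shall see that they are not sufficient. They hold for
\begin{equation}
\label{eq:example}
\Lambda=\{(k-\tfrac12)^2\}_{k\ge1}\cup\{4^j+1\}_{j\ge1}\,,\qquad
M=\{k^2\}_{k\ge1}\cup\{4^j+2\}_{j\ge1}\,,
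\end{equation}
and this is not a spectral pair. The error is inherited. Step II of the proof of
\cite[Thm.\,2]{SW} rests on Hamburger's criterion for the density of polynomials
\cite{Ham}, as reproduced in \cite[Addenda to Chap.\,4]{Akh}. Berg and Pedersen
found a gap in the proof of that criterion, and Koosis \cite{Koo} disproved it;
see \cite{BS1} and \cite[Sec.\,3.5]{ABB} for the history.

There are three main results. Theorem~\ref{thm:main} in Section~\ref{sec:ns}
characterizes spectral pairs without any a priori assumption. It reduces the six
conditions of \cite{SW} to three and adds a fourth: the $n$-point subsets of
$\Lambda$ that maximize an explicit weighted Vandermonde product must exhaust
$\Lambda$. Theorem~\ref{thm:separated} in Section~\ref{sec:separated} shows that,
for realizable $\Lambda$, only interlacing and the divergence of two series have
to be checked if $\dist(\lambda,M)$ is bounded below by a power of
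$\abs{\lambda}$. It also shows that the power cannot be relaxed, and that the
conditions of \cite{SW} admit a spurious $M$ for \emph{every} realizable
$\Lambda$. Theorem~\ref{thm:carleman} in Section~\ref{sec:explicit} gives a
condition of Carleman type for realizability. It needs no regularity of the
distribution of $\Lambda$ and allows very close eigenvalues. Its divergence
condition and its separation exponent are both sharp in the sense of
Proposition~\ref{prop:sharp}. Together these results give elementary answers.
For instance, let $\lambda_k<\mu_k<\lambda_{k+1}$ be positive and power
separated, with $\lambda_k/k^\kappa$ non-decreasing for some $\kappa>2$. Then the
two sequences form a spectral pair exactly when
\begin{equation}
\label{eq:two-series}
\sum_k(\mu_k-\lambda_k)=\infty\qquad\text{and}\qquad
\sum_k\left(\frac{\lambda_{k+1}}{\mu_k}-1\right)=\infty\,.
\end{equation}

The closest earlier work is that of Borichev and Sodin \cite{BS1}, who corrected
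Hamburger's criterion. For a measure with masses $\rho_\lambda$ on the zeros of a
function of Hamburger's class, they showed that the polynomials are dense in
$L_2(\rho)$ if and only if $\sum_{G(\lambda)=0}\rho_\lambda^{-1}G'(\lambda)^{-2}$
diverges for every $G$ of that class whose zeros lie in the support of $\rho$
\cite[Cor.\,1.1]{BS1}. This is a discrete counterpart of de Branges' theorem
\cite{dB}; see also \cite{SY,Pol}. Condition 4$'$ of Theorem~\ref{thm:main} and
the divisor criterion in Proposition~\ref{prop:one} are variants of their result,
and we do not claim them as new. Such criteria require a test for each of a
continuum of divisors. Our contribution is to replace these tests by one sequence
of finite extremal problems in general, and by explicit inequalities in
Sections~\ref{sec:separated} and \ref{sec:explicit}.

Sets of regular growth were already considered in \cite{BS1}, and we claim no
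priority for the regular cases of Corollary~\ref{cor:uniform}. Small shifts of
the nodes are treated in \cite{LW}. A counterexample to Hamburger's criterion with
power separated nodes is given in \cite[Sec.\,3.5]{ABB}. Our examples are in the
spirit of that one and of \cite{Koo}. Obtaining de Branges' functions as limits
of extremal polynomials is an idea of Sodin and Yuditskii \cite{SY}. The use of
harmonic majorants outside a neighbourhood of the nodes follows the work of
Benedicks, Levin, Borichev and Sodin on the Bernstein problem; see \cite{BS2} and
the references there.

The exposition proceeds as follows. Section~\ref{sec:prelim} collects what we
need on Jacobi operators and entire functions. Section~\ref{sec:ns} contains the
characterization and the verification of (\ref{eq:example}).
Section~\ref{sec:separated} deals with separated spectra, and
Section~\ref{sec:explicit} with explicit conditions.

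\section{Preliminaries}
\label{sec:prelim}
For an entire function $f$, put $\norm{f}_r:=\max_{\abs{\zeta}\le r}\abs{f(\zeta)}$.
We say that $f$ has \emph{zero type} if $\log\norm{f}_r\le o(r)$. We use the
following classical facts \cite[Chap.\,1]{Lev}. An entire quotient of two
functions of zero type has zero type. A function of zero type is constant if it
is bounded on a line, and is a polynomial if it has finitely many zeros.

Let $\E$ be the class of real entire functions of zero type with infinitely many
zeros, all real and simple. An infinite set $X\subset\R$ will be called
\emph{balanced} if
\begin{equation*}
\#\{x\in X:\abs{x}\le r\}=o(r)\qquad\text{and}\qquad
\lim_{r\to\infty}\sum_{x\in X,\ 0<\abs{x}\le r}\frac1x\quad\text{exists in }\R\,.
\end{equation*}
In that case $\sum_{x\in X}(1+x^2)^{-1}<\infty$. By Lindel\"of's theorem (see
\cite[Props.\,3, 4]{SW}), the zero sets of functions in $\E$ are precisely the
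balanced sets. Moreover, every $F\in\E$ with zero set $X$ is a constant multiple
of the \emph{generating function} of $X$,
\begin{equation*}
\zeta^{\#(X\cap\{0\})}\lim_{r\to\infty}
\prod_{x\in X,\ 0<\abs{x}\le r}\left(1-\frac{\zeta}{x}\right),
\end{equation*}
where the convergence is locally uniform. In particular, $\abs{F(\I y)}$ grows
faster than any power of $\abs{y}$. We call $S$ a \emph{proper divisor} of $F$ if
both $S$ and $F/S$ belong to $\E$.

A sequence $\{a_x\}_{x\in X}$ is \emph{rapidly decreasing} if $x^na_x\to0$ as
$\abs{x}\to\infty$ for all $n$. On a balanced set this is equivalent to
$\sum_x\abs{x^na_x}<\infty$ for all $n$. Such a sequence is an \emph{annihilator}
if $\sum_xa_xp(x)=0$ for every polynomial $p$. Two disjoint subsets of $\R$
\emph{interlace} if between any two points of either set there is a point of the
other.

The facts on Jacobi operators that we need can be found in
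\cite[Secs.\,2, 3]{SW}; see also \cite[Chaps.\,2, 4]{Akh} and \cite{Sim}.
\begin{enumerate}[(J1)]
\item In the limit circle case there are linearly independent functions
$\mathfrak{R}_0$, $\mathfrak{R}_\infty$ such that, with
$\mathfrak{R}_\tau:=\mathfrak{R}_0+\tau\mathfrak{R}_\infty$ for $\tau\in\R$,
every $\mathfrak{R}_\tau$, $\tau\in\R\cup\{\infty\}$, belongs to $\E$ and has zero
set $\sigma(J(\tau))$. The spectra of different extensions interlace.
\item Let $\tau_1\ne\tau_2$. The spectral measure of $J(\tau_1)$ with respect to
the first basis vector has masses proportional to
$1/\abs{\mathfrak{R}_{\tau_1}'(\lambda)\mathfrak{R}_{\tau_2}(\lambda)}$,
$\lambda\in\sigma(J(\tau_1))$. Its moments are finite and the polynomials are
dense in its $L_2$ space.
\item Let $\rho$ be a probability measure on $\R$ with infinite support and
finite moments. If the polynomials are dense in $L_2(\rho)$ and the orthonormal
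polynomials satisfy $\sum_n\abs{P_n(\I)}^2<\infty$, then $\rho$ is the spectral
measure of an extension $J(\tau)$ of a Jacobi operator in the limit circle case.
\end{enumerate}

The next two lemmas are standard. We prove them in the form used below.

\begin{lemma}
\label{lem:lagrange}
Let $F\in\E$ have zero set $X$.
\begin{enumerate}[a)]
\item If $\sum_x\abs{a_x}/(1+\abs{x})<\infty$, then
$f(\zeta):=F(\zeta)\sum_xa_x/(\zeta-x)$ is entire of zero type,
$f(x)=a_xF'(x)$ on $X$, and $f(\I y)/F(\I y)\to0$ as $y\to\pm\infty$.
\item If $f$ has zero type, $f(\I y)/F(\I y)\to0$ as $y\to\pm\infty$, and
$a_x:=f(x)/F'(x)$ is summable, then $f(\zeta)=F(\zeta)\sum_xa_x/(\zeta-x)$. If in
addition $yf(\I y)/F(\I y)\to0$, then $\sum_xa_x=0$.
\end{enumerate}
In particular, if $1/F'$ is rapidly decreasing on $X$, then for every polynomial
$p$
\begin{equation}
\label{eq:partial}
\frac{p(\zeta)}{F(\zeta)}=\sum_{x\in X}\frac{p(x)}{F'(x)(\zeta-x)}\,,\qquad
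\sum_{x\in X}\frac{p(x)}{F'(x)}=0\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $\abs{F(\zeta)/(\zeta-x)}\le\norm{F}_{\abs{\zeta}+2}$. This is clear when
$\abs{\zeta-x}\ge1$, and follows from the maximum principle otherwise. Since
$\abs{x}\le\abs{\zeta}+\abs{\zeta-x}$, we get
\begin{equation}
\label{eq:kernel}
\abs{\frac{F(\zeta)}{\zeta-x}}\le
\frac{2+\abs{\zeta}}{1+\abs{x}}\norm{F}_{\abs{\zeta}+2}\,.
\end{equation}
This and dominated convergence give a). In b), the difference
$f/F-\sum_xa_x/(\zeta-x)$ is entire, has zero type by a), and tends to zero along
the imaginary axis. Hence it vanishes identically. Finally,
$\sum_xa_x\I y/(\I y-x)\to\sum_xa_x$.
\end{proof}

\begin{lemma}
\label{lem:herglotz}
Let $\Lambda\not\ni0$ be balanced and let $M$ interlace with $\Lambda$. Then $M$
is balanced. Let $A$, $B$ be the generating functions of $\Lambda$, $M$, and put
\begin{equation}
\label{eq:nu}
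\nu_\lambda:=\abs{\frac{B(\lambda)}{A'(\lambda)}}\quad(\lambda\in\Lambda)\,,\qquad
\widetilde\nu_\mu:=\abs{\frac{A(\mu)}{B'(\mu)}}\quad(\mu\in M)\,.
\end{equation}
Then $\sum\nu_\lambda/(1+\lambda^2)$ and $\sum\widetilde\nu_\mu/(1+\mu^2)$ are
finite, and for one choice of the sign
\begin{equation}
\label{eq:m}
m(\zeta):=\pm\frac{B(\zeta)}{A(\zeta)}=\alpha+\beta\zeta+
\sum_\lambda\nu_\lambda\left(\frac1{\lambda-\zeta}-\frac1\lambda\right),
\qquad\alpha\in\R\,,\ \beta\ge0\,.
\end{equation}
If $\sum\nu_\lambda=\infty$, then $\beta=0$ is equivalent to
$\sum\widetilde\nu_\mu=\infty$. Moreover, for some $c>0$,
\begin{equation}
\label{eq:nu-lower}
\nu_\lambda\ge c\,\frac{\min\{1,\dist(\lambda,M)\}^2}{1+\lambda^2}\,,
\qquad\lambda\in\Lambda\,.
\end{equation}
\end{lemma}
\begin{proof}
The counting functions of $\Lambda$ and $M$ differ by at most one. On each
half-line the difference of the sums of reciprocals is an alternating series with
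decreasing terms. Thus $M$ is balanced. The partial products of $A$ and $B$ have
interlacing zeros, so the imaginary part of their quotient has constant sign in
the upper half-plane. Hence, for a suitable sign, $m$ and $-1/m$ are Herglotz
functions. Their integral representations have masses $\nu_\lambda$ and
$\widetilde\nu_\mu$. This gives (\ref{eq:m}) and the convergence of the two
series.

If $\beta>0$, then $y\im(-1/m(\I y))$ is bounded as $y\to+\infty$, so
$\sum\widetilde\nu_\mu<\infty$. Conversely, let $\sum\widetilde\nu_\mu<\infty$.
Then $-1/m(\I y)=\widetilde\alpha+\I\widetilde\beta y+O(1/y)$ with real
$\widetilde\alpha,\widetilde\beta$. If one of these constants is not zero, then
$y\im m(\I y)$ is bounded, which is impossible when $\sum\nu_\lambda=\infty$. So
$\abs{m(\I y)}\ge cy$ for large $y$, and $\beta>0$.

Finally, with $d:=\min\{1,\dist(\lambda,M)\}$ one has
$1+\abs{\mu}\le\abs{\lambda-\mu}(2+\abs{\lambda})/d$ for $\mu\in M$. Therefore
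\begin{equation*}
\frac1{\nu_\lambda}=\left(-\frac1m\right)'(\lambda)
=\widetilde\beta+\sum_\mu\frac{\widetilde\nu_\mu}{(\lambda-\mu)^2}
\le C\,\frac{1+\lambda^2}{d^2}\,,
\end{equation*}
where $\widetilde\beta$ is the coefficient of the linear term of $-1/m$.
\end{proof}

\noindent\textbf{Notation.} From now on $\Lambda$ and $M$ are infinite subsets of
$\R$ without finite accumulation points, and $0\notin\Lambda$. This is no
restriction, since the members of a spectral pair are disjoint. The symbols $A$,
$B$, $m$, $\nu_\lambda$, $\widetilde\nu_\mu$ are those of
Lemma~\ref{lem:herglotz}, unless defined otherwise. Positive constants $c$, $C$
may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We put
$\delta_\lambda:=\min\{1,\dist(\lambda,\Lambda\setminus\{\lambda\})\}$. If
$\Lambda$ is balanced, then
\begin{equation}
\label{eq:sum}
\sum_{x\in\Lambda\setminus\{\lambda\}}\frac{\abs{\zeta}}{\abs{x}\abs{\zeta-x}}
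\le C\,\frac{1+\lambda^2}{\delta_\lambda}\qquad
\text{for }\abs{\zeta-\lambda}\le\frac{\delta_\lambda}{2}\,,
\end{equation}
because $\abs{x}\le\abs{\zeta-x}(1+2\abs{\zeta}/\delta_\lambda)$ in each term.

\section{Necessary and sufficient conditions}
\label{sec:ns}
Let $w$ be a positive rapidly decreasing function on $\Lambda$. For a finite set
$I\subset\Lambda$, define
\begin{equation*}
V(I):=\prod_{x\in I}w(x)\prod_{x,y\in I,\ x<y}(y-x)\,.
\end{equation*}
If $\#I=n$, then $V(I)\le\prod_{x\in I}(1+\abs{x})^{n-1}w(x)$. Hence $V$ attains
its maximum over the $n$-point subsets of $\Lambda$. For each $n$ we choose any
maximizer $\Phi_n$, and call these the \emph{Fekete sets of $w$}. They
\emph{exhaust} $\Lambda$ if each point of $\Lambda$ lies in $\Phi_n$ for all large
$n$. The statements below hold for every choice of the maximizers.

\begin{lemma}
\label{lem:fekete}
Let $\Lambda$ be balanced.
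\begin{enumerate}[a)]
\item If the Fekete sets of $w$ exhaust $\Lambda$, then every annihilator
$\{a_\lambda\}$ with $\sum\abs{a_\lambda}/w(\lambda)<\infty$ is zero.
\item If they do not, then $A=GS$, where $G\in\E$, $S$ is real entire of zero
type, and $\abs{S(\lambda)}\le Cw(\lambda)\abs{A'(\lambda)}$ on $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Fix $x\in\Lambda$. For large $n$, let $\ell_n$ be the polynomial of degree
$n-1$ that equals $1$ at $x$ and vanishes on $\Phi_n\setminus\{x\}$. For
$y\in\Lambda\setminus\Phi_n$,
\begin{equation*}
\frac{w(y)\abs{\ell_n(y)}}{w(x)}=
\frac{V((\Phi_n\setminus\{x\})\cup\{y\})}{V(\Phi_n)}\le1\,.
\end{equation*}
Thus $\abs{\ell_n}\le w(x)/w$ on all of $\Lambda$. For each $y\ne x$ we have
$\ell_n(y)=0$ when $n$ is large. By dominated convergence,
$0=\sum_ya_y\ell_n(y)\to a_x$.

b) There is $x_0\in\Lambda$ such that $x_0\notin\Phi_n$ for infinitely many $n$.
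For these $n$, let $G_n$ be the monic polynomial with zero set
$I_n:=\Phi_n\cup\{x_0\}$. For $x\in I_n$,
\begin{equation*}
\frac{V(I_n)}{w(x)\abs{G_n'(x)}}=V(I_n\setminus\{x\})\le V(\Phi_n)
=\frac{V(I_n)}{w(x_0)\abs{G_n'(x_0)}}\,.
\end{equation*}
Put $a_{n,x}:=G_n'(x_0)/G_n'(x)$ for $x\in I_n$, and $a_{n,x}:=0$ elsewhere on
$\Lambda$. Then
\begin{equation*}
\abs{a_{n,x}}\le\frac{w(x)}{w(x_0)}\,,\qquad a_{n,x_0}=1\,,\qquad
\sum_xa_{n,x}x^k=0\quad(0\le k<n)\,.
\end{equation*}
Along a subsequence, $a_{n,x}\to a_x$ for every $x$. The limit is a non-zero
annihilator, so its support is infinite. By (\ref{eq:kernel}), the entire
functions
\begin{equation*}
G_n'(x_0)\frac{A(\zeta)}{G_n(\zeta)}=A(\zeta)\sum_x\frac{a_{n,x}}{\zeta-x}
\end{equation*}
converge locally uniformly along this subsequence to
$S(\zeta):=A(\zeta)\sum_xa_x/(\zeta-x)$. The function $S$ has zero type and
$S(x)=a_xA'(x)$. In particular $S\not\equiv0$, and the required bound holds. By
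Hurwitz's theorem, the zeros of $S$ are simple and lie in $\Lambda$. Hence
$G:=A/S$ is entire of zero type, and its zero set is the support of $\{a_x\}$.
\end{proof}

\begin{proposition}
\label{prop:density}
Let $\Lambda$ be balanced. Let $\nu_\lambda$ be any positive numbers such that
$\sum\nu_\lambda/\lambda^2<\infty$ and
$\rho_\lambda:=\nu_\lambda^{-1}A'(\lambda)^{-2}$ is rapidly decreasing. Denote by
$\rho$ the measure with masses $\rho_\lambda$. The following are equivalent.
\begin{enumerate}[a)]
\item The polynomials are dense in $L_2(\rho)$.
\item $\sum\nu_\lambda=\infty$, and $A$ has no proper divisor $S$ such that
$\nu_\lambda S(\lambda)^2$ is polynomially bounded on $\Lambda$.
\item $\sum\nu_\lambda=\infty$, and the Fekete sets of
$w(\lambda):=\sqrt{\rho_\lambda}/\abs{\lambda}$ exhaust $\Lambda$.
\end{enumerate}
If they hold, then $\rho/\rho(\R)$ is the spectral measure of an extension
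$J(\tau)$ of a Jacobi operator in the limit circle case.
\end{proposition}
\begin{proof}
Note first that $1/\abs{A'(\lambda)}=\sqrt{\nu_\lambda\rho_\lambda}$ is rapidly
decreasing.

a)$\Rightarrow$b). Suppose that b) fails. Then $A=GS$ with $G\in\E$, $S$ entire
and $\sum\nu_\lambda S(\lambda)^2<\infty$. Indeed, either $S=1$ will do, or we
take the proper divisor and remove sufficiently many of its linear factors. At
the zeros of $G$, the sequence
$1/\abs{G'(\lambda)}=\abs{S(\lambda)}\sqrt{\nu_\lambda\rho_\lambda}$ is rapidly
decreasing. The non-zero function
$f(\lambda):=S(\lambda)/(\rho_\lambda A'(\lambda))$ has squared norm
$\sum\nu_\lambda S(\lambda)^2$ in $L_2(\rho)$. By (\ref{eq:partial}) applied to
$G$, it is orthogonal to all polynomials.

b)$\Rightarrow$c). If the Fekete sets do not exhaust $\Lambda$,
Lemma~\ref{lem:fekete} gives $A=GS$ with
$\nu_\lambda S(\lambda)^2\le C/\lambda^2$. Since $\sum\nu_\lambda=\infty$, the
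function $S$ is not a polynomial. So it is a proper divisor, contrary to b).

c)$\Rightarrow$a). Suppose that a) fails. Then there is a non-zero annihilator
$\{a_\lambda\}$ with $\sum\abs{a_\lambda}^2/\rho_\lambda<\infty$. The function
$U(\zeta):=A(\zeta)\sum a_\lambda/(\zeta-\lambda)$ has zero type, is not
identically zero, and satisfies
\begin{equation*}
\sum\nu_\lambda\abs{U(\lambda)}^2=\sum\abs{a_\lambda}^2/\rho_\lambda<\infty\,.
\end{equation*}
Therefore $U$ is not a polynomial, and it has infinitely many zeros. Choose a
polynomial $q$ of degree two such that $U_1:=U/q$ is entire. As $\{a_\lambda\}$
is an annihilator,
$\zeta^kU(\zeta)/A(\zeta)=\sum\lambda^ka_\lambda/(\zeta-\lambda)$ for every $k$.
Hence $y^kU_1(\I y)/A(\I y)\to0$ for every $k$. The numbers
$a_\lambda':=U_1(\lambda)/A'(\lambda)$ equal $a_\lambda/q(\lambda)$ with at most
two exceptions. By Lemma~\ref{lem:lagrange}\,b), applied to the functions
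$\zeta^kU_1$, they form an annihilator. Moreover,
\begin{equation*}
\sum\frac{\abs{a'_\lambda}}{w(\lambda)}\le
C+C\sum\frac{\abs{a_\lambda}}{\abs{\lambda}\sqrt{\rho_\lambda}}<\infty
\end{equation*}
by the Cauchy--Schwarz inequality. Lemma~\ref{lem:fekete}\,a) gives
$a'_\lambda\equiv0$. Then $U_1\equiv0$ by Lemma~\ref{lem:lagrange}\,b), a
contradiction.

For the last assertion, (\ref{eq:partial}) shows that every polynomial $p$
satisfies
\begin{equation*}
\abs{p(\I)}^2\le\abs{A(\I)}^2\sum\frac{\nu_\lambda}{1+\lambda^2}\,
\sum\abs{p(\lambda)}^2\rho_\lambda\,.
\end{equation*}
Thus $\sum_n\abs{P_n(\I)}^2<\infty$, and (J3) applies.
\end{proof}

\begin{theorem}
\label{thm:main}
$(\Lambda,M)$ is a spectral pair if and only if the following conditions hold.
\begin{enumerate}
\item $\Lambda$ is balanced and interlaces with $M$.
\item The sequence $1/\abs{A'(\lambda)B(\lambda)}$, $\lambda\in\Lambda$, is
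rapidly decreasing.
\item $\displaystyle\sum_{\lambda\in\Lambda}\abs{\frac{B(\lambda)}{A'(\lambda)}}=\infty$
\ and \ $\displaystyle\sum_{\mu\in M}\abs{\frac{A(\mu)}{B'(\mu)}}=\infty$.
\item The Fekete sets of $w(\lambda)=\abs{\lambda^2A'(\lambda)B(\lambda)}^{-1/2}$
exhaust $\Lambda$.
\end{enumerate}
Under conditions 1--3, condition 4 is equivalent to the following one.
\begin{enumerate}
\item[4$'$.] $A$ has no proper divisor $S$ such that
$S(\lambda)^2B(\lambda)/A'(\lambda)$ is polynomially bounded on $\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under conditions 1 and 2, Proposition~\ref{prop:density} applies to the numbers
$\nu_\lambda$ in (\ref{eq:nu}), and
$\rho_\lambda=1/\abs{A'(\lambda)B(\lambda)}$. This proves the last assertion.

Let $\Lambda=\sigma(J(\tau_1))$ and $M=\sigma(J(\tau_2))$. By (J1), condition 1
holds, and $A$, $B$ are constant multiples of $\mathfrak{R}_{\tau_1}$,
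$\mathfrak{R}_{\tau_2}$. By (J2), condition 2 holds and the polynomials are dense
in $L_2(\rho)$. Proposition~\ref{prop:density} yields condition 4 and the
divergence of the first series in condition 3. Apply this to the spectral pair
$(M-t,\Lambda-t)$ of $J-tI$, where $t\in\R\setminus M$. Its generating functions
are multiples of $B(\zeta+t)$ and $A(\zeta+t)$, so the second series diverges as
well.

Conversely, assume conditions 1--4. By Proposition~\ref{prop:density}, there are
$J$ and $\tau_1$ such that $\rho/\rho(\R)$ is the spectral measure of
$J(\tau_1)$. In particular $\Lambda=\sigma(J(\tau_1))$. Take any $\tau\ne\tau_1$,
and let $B_\tau$ and $m_\tau=\pm B_\tau/A$ be the functions of
Lemma~\ref{lem:herglotz} for the pair $(\Lambda,\sigma(J(\tau)))$. This pair
satisfies condition 3 by the first part of the proof, and $(\Lambda,M)$ satisfies
it by hypothesis. Hence neither $m$ nor $m_\tau$ has a linear term in
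(\ref{eq:m}). By (J2), $\abs{B(\lambda)}=c\abs{B_\tau(\lambda)}$ on $\Lambda$ for
some $c>0$. So $m-cm_\tau$ is a real constant.

It follows that $B$ is a real linear combination of $A$ and $B_\tau$, and
therefore of $\mathfrak{R}_0$ and $\mathfrak{R}_\infty$. Thus $B$ is a multiple of
some $\mathfrak{R}_{\tau_2}$, and $M=\sigma(J(\tau_2))$. Since $M\ne\Lambda$, we
have $\tau_2\ne\tau_1$.
\end{proof}

To compare Theorem~\ref{thm:main} with \cite[Thm.\,2]{SW}, we recall the six
conditions imposed there on disjoint sets $\Lambda$ and $M$.
\begin{enumerate}[(S1)]
\item Each set has convergence exponent at most one, and has counting function
$o(r)$ if the reciprocals of its non-zero elements are not absolutely summable.
\item The products defining $A$ and $B$ converge locally uniformly.
\item $A'B$ has constant sign on $\Lambda$, and $AB'$ has constant sign on $M$.
\item $\sum_\lambda\lambda^k/(A'(\lambda)B(\lambda))=-\sum_\mu\mu^k/(A(\mu)B'(\mu))$
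for all $k\ge0$, both series being convergent.
\item $\sum\nu_\lambda=\sum\widetilde\nu_\mu=\infty$.
\item $\sum\nu_\lambda/(1+\lambda^2)$ and $\sum\widetilde\nu_\mu/(1+\mu^2)$ are
finite.
\end{enumerate}

\begin{proposition}
\label{prop:compare}
Conditions \textup{(S1)--(S6)} are equivalent to conditions 1--3 of
Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Assume (S1)--(S6). By (S1), and by differentiating the product in (S2) at the
origin, $\Lambda$ is balanced. By (S3), $B$ changes sign between neighbouring
points of $\Lambda$, and $A$ between neighbouring points of $M$. This gives
condition 1. Conditions 2 and 3 follow from (S4) and (S5).

Now assume conditions 1--3. Everything except (S4) follows at once from
Lemma~\ref{lem:herglotz}. Since $\beta=0$ in (\ref{eq:m}) and $m$ vanishes on
$M$, the vectors $e_\mu:=\{(\lambda-\mu)^{-1}\}_\lambda$, $\mu\in M$, are
orthogonal in $l_2(\Lambda,\nu)$. Their squared norms are
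$m'(\mu)=\abs{B'(\mu)/A(\mu)}$. By (\ref{eq:partial}), the inner product of
$\{\lambda^k/(\nu_\lambda A'(\lambda))\}_\lambda$ with $e_\mu$ is $-\mu^k/A(\mu)$.
Bessel's inequality gives
\begin{equation*}
\sum_\mu\frac{\mu^{2k}}{\abs{A(\mu)B'(\mu)}}\le
\sum_\lambda\frac{\lambda^{2k}}{\abs{A'(\lambda)B(\lambda)}}<\infty\,.
\end{equation*}
Hence $1/(AB)'$ is rapidly decreasing on $\Lambda\cup M$, and (S4) is the second
identity in (\ref{eq:partial}) for $F=AB$.
\end{proof}

\begin{example}
The sets (\ref{eq:example}) satisfy (S1)--(S6) but do not form a spectral pair.

Indeed, $4^j<4^j+1<4^j+2<(2^j+\frac12)^2$, so condition 1 holds. Distinct points
of $\Lambda\cup M$ are at least $1/4$ apart. We have
\begin{equation*}
A=G_1\cos\pi\sqrt\zeta\,,\qquad
B=G_2\,\frac{\sin\pi\sqrt\zeta}{\pi\sqrt\zeta}\,,\qquad
G_i(\zeta):=\prod_{j\ge1}\left(1-\frac{\zeta}{4^j+i}\right).
\end{equation*}
Since $\abs{G_1'(4^j+1)}\asymp4^{j(j-3)/2}$, the sequence $1/G_1'$ is rapidly
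decreasing on the zeros of $G_1$. By (\ref{eq:partial}), $1/G_1$ is then rapidly
decreasing on $\{(k-\frac12)^2\}$. Also $\abs{\cos\pi\sqrt{4^j+1}}\ge1/\sqrt2$.
Thus $1/A'$ is rapidly decreasing on $\Lambda$. By (\ref{eq:nu-lower}), so is
$1/\abs{A'B}=1/(\nu_\lambda A'(\lambda)^2)$. This is condition 2.

The quotient $\abs{G_2(x)/G_1(x)}$ is a constant multiple of
$\prod_j\abs{1+(4^j+1-x)^{-1}}$. It is bounded above and away from zero at
distance at least $1/4$ from the zeros of $G_1G_2$. Hence $\nu_\lambda\asymp1$ at
$\lambda=(k-\frac12)^2$ and $\widetilde\nu_\mu\asymp k^2$ at $\mu=k^2$, which
gives condition 3.

However, $S=\cos\pi\sqrt\zeta$ is a proper divisor of $A$ that is bounded on
$\Lambda$, and $\nu_\lambda=O(\lambda^2)$. So condition 4$'$ fails.
\end{example}

\section{Separated spectra}
\label{sec:separated}
In the example the obstruction lies in $\Lambda$ alone. We now show that this is
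always so when the two sets are power separated, and that it need not be so under
any weaker separation.

\begin{proposition}
\label{prop:one}
$\Lambda$ is realizable if and only if it is balanced, $1/A'$ is rapidly
decreasing on $\Lambda$, and no proper divisor of $A$ is polynomially bounded on
$\Lambda$. The last requirement may be replaced by asking that the Fekete sets of
$1/\abs{\lambda A'(\lambda)}$ exhaust $\Lambda$.
\end{proposition}
\begin{proof}
Necessity follows from conditions 1, 2 and 4$'$ of Theorem~\ref{thm:main},
because $\nu_\lambda=O(\lambda^2)$. The remaining assertions follow from
Proposition~\ref{prop:density} with $\nu_\lambda\equiv1$.
\end{proof}

\begin{theorem}
\label{thm:separated}
Let $\Lambda$ be realizable.
\begin{enumerate}[a)]
\item Suppose that $\dist(\lambda,M)\ge c\abs{\lambda}^{-K}$ on $\Lambda$ for some
$c,K>0$. Then $(\Lambda,M)$ is a spectral pair if and only if $M$ interlaces with
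$\Lambda$ and condition 3 of Theorem~\ref{thm:main} holds.
\item Let $\varphi$ be any positive rapidly decreasing function on $\Lambda$.
There is a set $M$ with $\dist(\lambda,M)\ge c\,\varphi(\lambda)\delta_\lambda$ on
$\Lambda$ such that $(\Lambda,M)$ satisfies \textup{(S1)--(S6)} and is not a
spectral pair.
\end{enumerate}
\end{theorem}
\begin{proof}
a) Only sufficiency needs proof. By (\ref{eq:nu-lower}), $1/\nu_\lambda$ is
polynomially bounded. By Proposition~\ref{prop:one},
$1/\abs{A'B}=1/(\nu_\lambda A'(\lambda)^2)$ is rapidly decreasing. If
$\nu_\lambda S(\lambda)^2$ were polynomially bounded for a proper divisor $S$,
then so would be $S(\lambda)$, contrary to Proposition~\ref{prop:one}. Thus
conditions 1--3 and 4$'$ hold.

b) The function $U:=\min\{\abs{A'}^{1/2},\varphi^{-1/4}\}$ grows on $\Lambda$
faster than any power. Hence we can choose $s_1,s_2,\dots\in\Lambda$ inductively,
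with $\abs{s_j}>2\abs{s_{j-1}}$, so that
\begin{equation*}
\frac{\abs{\lambda}}{\abs{s_j}}\prod_{i<j}
\left(1+\frac{\abs{\lambda}}{\abs{s_i}}\right)\le2^{-j}U(\lambda)
\qquad\text{for all }\lambda\in\Lambda\,,
\end{equation*}
and so that infinitely many points of $\Lambda$ are left out. Then
$S(\zeta):=\prod_j(1-\zeta/s_j)$ is a proper divisor of $A$. Summing the
inequalities gives $\abs{S}\le1+U\le CU$ on $\Lambda$. Define
\begin{equation*}
\nu_\lambda:=\frac1{1+S(\lambda)^2}\,,\qquad
m(\zeta):=1+\sum_\lambda\nu_\lambda
\left(\frac1{\lambda-\zeta}-\frac1\lambda\right).
\end{equation*}
The zeros of the Herglotz function $m$ are real and simple, and they form a set
$M$ that interlaces with $\Lambda$. By Lemma~\ref{lem:lagrange}\,a) with
$a_\lambda=\nu_\lambda/\lambda$, the function $B:=Am$ has zero type. As $B(0)=1$,
it is the generating function of $M$. So our notation agrees with
Lemma~\ref{lem:herglotz}.

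Condition 2 holds because $(1+S^2)/(A')^2\le C/\abs{A'}$ on $\Lambda$. Since
$\nu_{s_j}=1$ and $m$ has no linear term, Lemma~\ref{lem:herglotz} gives
condition 3. By Proposition~\ref{prop:compare}, (S1)--(S6) hold. But
$\nu_\lambda S(\lambda)^2\le1$, so condition 4$'$ fails.

It remains to estimate the distance. Let $\mu\in M$ and
$\abs{\lambda-\mu}\le\delta_\lambda/2$. From $m(\mu)=0$, $\nu_x\le1$ and
(\ref{eq:sum}) we obtain
$\nu_\lambda/\abs{\lambda-\mu}\le C(1+\lambda^2)/\delta_\lambda$. Since
$\nu_\lambda\ge c\,\varphi(\lambda)^{1/2}\ge c(1+\lambda^2)\varphi(\lambda)$, the
required bound follows.
\end{proof}

\section{Explicit conditions}
\label{sec:explicit}
To apply Theorem~\ref{thm:separated}, one has to recognize realizable sets. Given
numbers $1\le r_1\le r_2\le\dots$ tending to infinity, put
\begin{equation*}
T(r):=\prod_{k\ge1}\max\left\{1,\frac r{r_k}\right\}
=\max_{n\ge0}\frac{r^n}{r_1\cdots r_n}\,.
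\end{equation*}
This function grows faster than any power. Suppose that $G\in\E$ has zero set
$\Gamma$ and $\sum_{\gamma\in\Gamma}T(\abs{\gamma})/\abs{G'(\gamma)}<\infty$.
Using (\ref{eq:partial}) with $p(\zeta)=\zeta^n/(r_1\cdots r_n)$ and maximizing
over $n$, we find that
\begin{equation}
\label{eq:G-lower}
\abs{G(\zeta)}\ge c\,T(\abs{\zeta})\dist(\zeta,\Gamma)\,,\qquad
\zeta\in\mathbb{C}\,.
\end{equation}
We measure the size of a balanced set $\Lambda$ by
\begin{equation*}
\N(r):=\inf_{R>r}\frac{\log\norm{A}_R}{\log(R/r)}\,.
\end{equation*}
This is the upper bound that Jensen's formula gives for the counting function of
$\Lambda$. Clearly $0<\N(r)\le\log\norm{A}_{er}$.

\begin{theorem}
\label{thm:carleman}
Let $\Lambda$ be balanced. Suppose that, for some $c>0$ and $0\le\theta<1$,
\begin{equation}
\label{eq:hyp}
\abs{A'(\lambda)}\ge c\,T(\abs{\lambda})\qquad\text{and}\qquad
\delta_\lambda\ge c\,T(\abs{\lambda})^{-\theta}\,,\qquad\lambda\in\Lambda\,.
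\end{equation}
If
\begin{equation}
\label{eq:carleman}
\sum_{k\ge1}\frac1{\N(r_k)}=\infty\,,
\end{equation}
then $\Lambda$ is realizable.
\end{theorem}
\begin{proof}
Suppose that it is not. By Proposition~\ref{prop:one}, $A$ has a proper divisor
$S$ that is polynomially bounded on $\Lambda$. After removing finitely many linear
factors, we may assume that $\abs{S(\lambda)}\le C/\lambda^2$ on $\Lambda$. Let
$\Gamma$ be the zero set of $G:=A/S$. Then
$\abs{G'(\gamma)}\ge c\gamma^2T(\abs{\gamma})$ on $\Gamma$, so (\ref{eq:G-lower})
holds. We derive a contradiction in three steps.

\medskip
I. \emph{$S$ is bounded near $\Gamma$.} By Hadamard's theorem,
\begin{equation*}
\frac{S'(\zeta)}{S(\zeta)}=\mathrm{const}+
\sum_{s\in\Lambda\setminus\Gamma}\frac{\zeta}{s(\zeta-s)}\,.
\end{equation*}
For $\gamma\in\Gamma$, let $D_\gamma$ be the closed disc with centre $\gamma$ and
radius $\varepsilon_\gamma:=\delta_\gamma/(4(1+\gamma^2))$. These discs are
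disjoint. By (\ref{eq:sum}), $\abs{S'/S}\le C/\varepsilon_\gamma$ on $D_\gamma$,
and so $\abs{S}\le C\abs{S(\gamma)}$ there. Multiplying $S$ and $G$ by reciprocal
constants, we may assume that $\abs{S}\le1$ on every $D_\gamma$. Put
$\Omega:=\mathbb{C}\setminus\bigcup_\gamma D_\gamma$.

\medskip
II. \emph{$\log T(\abs{\zeta})$ has a harmonic majorant in $\Omega$.} Taking
$\zeta=\I r$ in (\ref{eq:G-lower}), we see that $\log T(r)=o(r)$. The derivative
of $\log T$ is $\#\{k:r_k<r\}/r\le r^{-1}\log T(er)$, and it vanishes for $r<1$.
Hence $\log T$ is Lipschitz. If $\zeta\in\overline\Omega$, $\gamma\in\Gamma$ and
$\abs{\zeta-\gamma}<1$, it follows from (\ref{eq:hyp}) that
\begin{equation*}
\abs{\zeta-\gamma}\ge\varepsilon_\gamma\ge
\frac{c\,T(\abs{\zeta})^{-\theta}}{1+\abs{\zeta}^2}\,.
\end{equation*}
Now (\ref{eq:G-lower}) gives
\begin{equation*}
\abs{G(\zeta)}\ge\frac{c\,T(\abs{\zeta})^{1-\theta}}{1+\abs{\zeta}^2}
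\ge c\,T(\abs{\zeta})^{(1-\theta)/2}\,,\qquad\zeta\in\overline\Omega\,.
\end{equation*}
In particular $\abs{S}\le C\abs{A}$ on $\overline\Omega$. Moreover, the function
$H:=\frac{2}{1-\theta}\log\abs{G}+C$ is harmonic near $\overline\Omega$ and, for
large $C$, satisfies
\begin{equation}
\label{eq:majorant}
H\ge\sum_ku_k\quad\text{on }\overline\Omega\,,\qquad
u_k(\zeta):=\log^+\frac{\abs{\zeta}}{r_k}\,.
\end{equation}

\medskip
III. \emph{Estimates of harmonic measure.} Since $S$ is not constant, there is a
point $\zeta_0$ with $\abs{S(\zeta_0)}>1$. It lies in $\Omega$. For
$R>\abs{\zeta_0}$, let $\omega_R$ be the harmonic measure at $\zeta_0$ of the
component of $\Omega\cap\{\abs{\zeta}<R\}$ containing $\zeta_0$. As $u_k$ is
continuous and subharmonic, $\int u_k\,d\omega_R$ is non-decreasing in $R$. Let
$h_k$ be its limit as $R\to\infty$. By (\ref{eq:majorant}) and monotone
convergence,
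\begin{equation}
\label{eq:hk}
\sum_kh_k\le H(\zeta_0)<\infty\,.
\end{equation}
Put $\eta(R):=\omega_R(\{\abs{\zeta}=R\})$. On the boundary of the component, we
have $\log\abs{S}\le0$ off the circle $\abs{\zeta}=R$. On that circle,
$\log\abs{S}\le2\log\norm{A}_R$ if $R\ge R_0$, where $R_0>\abs{\zeta_0}$ is large
enough. Therefore $\log\abs{S(\zeta_0)}\le2\eta(R)\log\norm{A}_R$ for $R\ge R_0$.
If $R>r_k\ge R_0$, then
\begin{equation*}
h_k\ge\eta(R)\log\frac R{r_k}\ge
\frac{\log\abs{S(\zeta_0)}}{2}\cdot\frac{\log(R/r_k)}{\log\norm{A}_R}\,.
\end{equation*}
Taking the supremum over $R$, we get $h_k\ge c/\N(r_k)$ for all large $k$. This
is incompatible with (\ref{eq:carleman}) and (\ref{eq:hk}).
\end{proof}

\begin{remark}
Let $\Lambda$ be balanced, with $\log\norm{A}_r=O(r^s)$ for some $0<s\le1$ and
$\delta_\lambda\ge c\abs{\lambda}^{-K}$. Take $r_k=C(k\log(k+1))^{1/s}$ with $C$
large. Theorem~\ref{thm:carleman} shows that $\Lambda$ is realizable as soon as
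$\log\abs{A'(\lambda)}\ge c\abs{\lambda}^s/\log\abs{\lambda}$ for large
$\abs{\lambda}$. Thus $\log\abs{A'(\lambda)}$ is allowed to be of smaller order
than $\log\norm{A}_{\abs{\lambda}}$.
\end{remark}

\begin{proposition}
\label{prop:sharp}
\begin{enumerate}[a)]
\item For every sequence $\{r_k\}$ as above with $\sum r_k^{-1/2}<\infty$, there
is a balanced set that is not realizable, satisfies (\ref{eq:hyp}) with
$\theta=0$, and has $\N(r)\asymp\sqrt r$ for $r\ge1$. Hence, for sets of this
size, (\ref{eq:carleman}) cannot be replaced by any weaker condition on
$\{r_k\}$.
\item Theorem~\ref{thm:carleman} is false for $\theta=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Choose $k_0$ with $2\sum_{k>k_0}r_k^{-1/2}<1$. Let $\{t_i\}$ consist of two
copies of each $r_k^{-1/2}$, $k>k_0$, and of $2(k_0+4)$ further positive numbers
with sum less than one. The entire function
\begin{equation*}
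f(\zeta):=\prod_i\frac{\sin t_i\sqrt\zeta}{t_i\sqrt\zeta}
\end{equation*}
satisfies $f(0)=1$, $\abs{f(\zeta)}\le\exp(2\abs{\im\sqrt\zeta})$, and
$\abs{f(x)}\le Cx^{-4}/T(x)$ for $x\ge1$. Let
$F(\zeta):=\sin(\pi\sqrt\zeta)/(\pi\sqrt\zeta)$ be the generating function of
$X:=\{k^2\}_{k\ge1}$, so that $\abs{F'(x)}=1/(2x)$ on $X$. By
Lemma~\ref{lem:lagrange}\,b), applied to the functions $\zeta^nf$, the numbers
$a_x:=f(x)/F'(x)$ form a non-zero annihilator on $X$. For $w(x):=x^{-2}/T(x)$ we
have $\sum\abs{a_x}/w(x)<\infty$. By Lemma~\ref{lem:fekete}\,a), the Fekete sets
of $w$ do not exhaust $X$. By part b) of that lemma, there is $G\in\E$ with zero
set $\Gamma\subset X$ and $\abs{G'(\gamma)}\ge c\gamma^2T(\gamma)$ on $\Gamma$. We
normalize it by $G(0)=1$.

Let $\Lambda$ be the zero set of $A:=G\cos\pi\sqrt\zeta$. Then
$\Lambda\subset\{k^2/4\}_{k\ge1}$, so $\delta_\lambda\ge3/4$. On $\Gamma$ we have
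$\abs{A'}=\abs{G'}$. At $\lambda=(k-\frac12)^2$ we have
$\abs{A'(\lambda)}=\pi\abs{G(\lambda)}/(2\sqrt\lambda)\ge cT(\lambda)$. Here we
used (\ref{eq:G-lower}) for the function $\max\{1,r\}T(r)$, which is of the same
form as $T$. Next, $\norm{A}_R=A(-R)$ lies between $\cosh\pi\sqrt R$ and
$F(-R)\cosh\pi\sqrt R$. Hence $\N(r)\asymp\sqrt r$. Finally, the proper divisor
$\cos\pi\sqrt\zeta$ is bounded on $\Lambda$, so $\Lambda$ is not realizable.

b) We use close pairs of nodes, following Koosis. Let $r_k:=4^{k+2}$ and
$s_j:=4^j+1/T(4^j)$. Put $\Lambda:=\{4^j\}_{j\ge1}\cup\{s_j\}_{j\ge1}$, and let
$G$, $S$ be the generating functions of these two subsets. On $[4^j,4^j+1]$, each
of the products $G$, $S$ with its $j$-th factor omitted has modulus
$\asymp4^{j(j-1)/2}\asymp16^jT(4^j)$. Consequently $\abs{S(4^j)}\asymp4^j$, and
$\abs{A'(\lambda)}\asymp16^jT(4^j)$ for $\lambda\in\{4^j,s_j\}$. Since
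$T(s_j)\asymp T(4^j)$, (\ref{eq:hyp}) holds with $\theta=1$. Also
$\log\norm{A}_R=O(\log^2R)$, so $\N(r_k)=O(k)$ and (\ref{eq:carleman}) holds. But
$S$ is a proper divisor of $A$ that is polynomially bounded on $\Lambda$.
\end{proof}

\begin{corollary}
\label{cor:uniform}
Let $\Lambda$ be balanced. If $\delta_\lambda\ge c\abs{\lambda}^{-K}$ and
$\abs{A'(\lambda)}\ge c\norm{A}_{\abs{\lambda}}^\varepsilon$ on $\Lambda$ for some
$c,K,\varepsilon>0$, then $\Lambda$ is realizable.
\end{corollary}
\begin{proof}
The function $h(t):=\log\norm{A}_{e^t}$ is convex and $h(t)/t\to\infty$. Let $h'$
be its right derivative, and put
$\log r_k:=\inf\{t\ge0:\varepsilon h'(t)\ge k\}$. Then
$\log T(e^t)=\int_0^t\lfloor\varepsilon h'(u)\rfloor\,du$ for $t\ge0$. Hence
$T(r)\le\norm{A}_r^\varepsilon$, so (\ref{eq:hyp}) holds with $\theta=1/2$.
Moreover,
\begin{equation*}
\sum_k\frac{\log^+(R/r_k)}{\log\norm{A}_R}=\frac{\log T(R)}{\log\norm{A}_R}
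\to\varepsilon\qquad\text{as }R\to\infty\,.
\end{equation*}
The $k$-th term is at most $1/\N(r_k)$ and tends to zero. If
(\ref{eq:carleman}) failed, dominated convergence would give $\varepsilon=0$.
\end{proof}

\begin{corollary}
\label{cor:elementary}
Let $0<\lambda_1<\mu_1<\lambda_2<\mu_2<\dots$. Suppose that $\lambda_k/k^\kappa$
is non-decreasing for some $\kappa>2$, and that
$\min\{\mu_k-\lambda_k,\lambda_{k+1}-\mu_k\}\ge c\lambda_k^{-K}$ for some $c,K>0$.
Then $(\{\lambda_k\},\{\mu_k\})$ is a spectral pair if and only if
(\ref{eq:two-series}) holds.
\end{corollary}
\begin{proof}
The set $\Lambda=\{\lambda_k\}$ is balanced and
$\norm{A}_r=\prod_k(1+r/\lambda_k)$. Fix $0<\varepsilon<\cos(\pi/\kappa)$. The
function $\psi(t):=\log\abs{1-t}-\varepsilon\log(1+t)$ decreases on $(0,1)$ and
increases on $(1,\infty)$. The ratio $\lambda_n/\lambda_k$ is at least
$(n/k)^\kappa$ for $k<n$, and at most $(n/k)^\kappa$ for $k>n$. Hence
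\begin{equation*}
\log\frac{2^\varepsilon\lambda_n\abs{A'(\lambda_n)}}{\norm{A}_{\lambda_n}^\varepsilon}
=\sum_{k\ne n}\psi\left(\frac{\lambda_n}{\lambda_k}\right)
\ge\sum_{k\ne n}\psi\left(\frac{n^\kappa}{k^\kappa}\right).
\end{equation*}
Divided by $n$, the last expression is a Riemann sum of an integrable function
that is monotone on $(0,1)$ and on $(1,\infty)$. It tends to
\begin{equation*}
\int_0^\infty\psi(u^{-\kappa})\,du
=\pi\,\frac{\cos(\pi/\kappa)-\varepsilon}{\sin(\pi/\kappa)}>0\,.
\end{equation*}
So $\abs{A'(\lambda_n)}\ge c\norm{A}_{\lambda_n}^{\varepsilon/2}$, and $\Lambda$
is realizable by Corollary~\ref{cor:uniform}. By Theorem~\ref{thm:separated}\,a),
it remains to show that condition 3 is equivalent to (\ref{eq:two-series}).

As $x\to+\infty$, the product
$B(-x)/A(-x)=\prod_k(1+x/\mu_k)/(1+x/\lambda_k)$ decreases to
$\alpha_0:=\prod_k\lambda_k/\mu_k\ge0$. Hence in (\ref{eq:m}) the sign is plus,
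$\beta=0$, and $m(-x)=\alpha_0+\sum\nu_\lambda/(\lambda+x)$. By
Lemma~\ref{lem:herglotz}, condition 3 reduces to the requirement that
\begin{equation*}
\sum\nu_\lambda=\lim_{x\to+\infty}x\bigl(m(-x)-\alpha_0\bigr)
\end{equation*}
be infinite.

If $\alpha_0>0$, then
$m(-x)=\alpha_0\prod_k\bigl(1+(\mu_k-\lambda_k)/(\lambda_k+x)\bigr)$, and the
limit is $\alpha_0\sum_k(\mu_k-\lambda_k)$. In this case the second series in
(\ref{eq:two-series}) always diverges, because
$\prod_{k\le n}\lambda_{k+1}/\mu_k\ge\alpha_0\lambda_{n+1}/\lambda_1$.

If $\alpha_0=0$, then $\sum_k(\mu_k/\lambda_k-1)=\infty$, so the first series in
(\ref{eq:two-series}) always diverges. In this case
\begin{equation*}
xm(-x)=\frac{x}{1+x/\lambda_1}\prod_k\frac{1+x/\mu_k}{1+x/\lambda_{k+1}}
\end{equation*}
increases to $\lambda_1\prod_k\lambda_{k+1}/\mu_k$, which is infinite exactly when
the second series diverges.
\end{proof}

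\begin{remark}
For example, $\{k^3\}_{k\ge1}$ and $\{k^3+k^{-s}\}_{k\ge1}$, $s>0$, form a
spectral pair if and only if $s\le1$. The value $\kappa=2$ cannot be admitted in
Corollary~\ref{cor:elementary}: the set $\{k^2\}_{k\ge1}$ is not realizable, since
$\abs{A'(k^2)}=1/(2k^2)$.
\end{remark}

\end{document}
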